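\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ap}{\alpha'}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\vt}{\vartheta}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}

\title{\bf An All-Orders Treatment of the Bosonic and Type II Strings in Time Dependent Backgrounds, with Cosmological Implications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the $\ap$ corrections to tree level string theory in time dependent graviton, dilaton and antisymmetric tensor backgrounds. Their duality invariant form is known to all orders, but their coefficients have been computed only through order $\ap^3$. We determine every single trace coefficient, to all orders, for the bosonic and type II strings.

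We first show that these coefficients are those of the beta function of the $O(N)$ sigma model at first order in $N-2$. We then extract this function from the Bethe ansatz, as the solution of explicit evolution equations whose parameters are odd zeta values. The result reproduces the known coefficients and agrees with a recent five loop calculation. For type II strings we prove that the series diverges at least factorially.

In a suitable scheme the single trace terms give the complete equations for flat isotropic universes and for the plane symmetric axion backgrounds studied by Alexandre, Mavromatos and Tanner. We obtain their solutions to all orders by quadrature.
\end{abstract}

\section{Introduction}

\subsection{Motivation and Context}

Near the string scale no truncation of the $\ap$ expansion is reliable, so string cosmology needs information about all orders at once. Tanner's thesis \cite{Tanner}, based on work with Alexandre and Mavromatos \cite{AMT}, approaches this problem for a power law metric, a logarithmic dilaton and a string axion. It checks through two loops that each beta function is a power of time multiplied by a series in $\ap$, and assumes the same at higher orders. It then argues that field redefinitions cancel these series, whose coefficients are left unknown.

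Hohm and Zwiebach \cite{HZ} later used the $O(d,d)$ symmetry of homogeneous backgrounds \cite{Sen} to classify all the corrections. Their action contains one single trace coefficient $c_k$ at each order $\ap^{k-1}$, together with multi-trace terms. Codina, Hohm and Marques \cite{CHM} computed all coefficients with $k\le4$, and a direct worldsheet calculation has reached two loops \cite{BCH}. To our knowledge no $c_k$ with $k\ge5$ has been found for the bosonic or type II string. The series continues to be used with general coefficients, see for example \cite{Gursoy}.

Our tool is the integrability of the $O(N)$ sigma model. Its beta function at first order in $N-2$ was considered by Cardy and Hamber \cite{CH}. The closest earlier work is that of Mann and Polchinski \cite{MP}. They took the limit $N\to2$ of the bosonic Bethe ansatz, found an integral equation with the Lieb--Liniger kernel, and checked its relation to this beta function at two loops. At fixed $N$, Volin's method expands the Bethe ansatz to any order \cite{Volin,MR}, and Bajnok, Balog and Vona \cite{BBV} treat a general class of kernels.

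We add three things to this work. The first is the identity (\ref{bridge}) between the $c_k$ and the $O(N)$ beta function. The second is an explicit all-orders formula for that function, eq.~(\ref{main}), which also covers the supersymmetric model. Together they give all the $c_k$. For instance $c_5=3\zeta(3)/2^{11}$ for the bosonic string, and $c_6=-135\zeta(5)/2^{18}$ for type II. The third is the factorial lower bound (\ref{growth}).

\subsection{Structure of the Paper}

Section \ref{sec:back} states the three published results on which we rely. Section \ref{sec:main} derives the coefficients, compares them with independent calculations and bounds their growth. Section \ref{sec:cosmo} gives the cosmological solutions and returns to the configuration of \cite{Tanner}. Section \ref{sec:sum} summarises the results and their limitations. The asymptotic analysis of the integral equation is in the Appendix.

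\section{Background to String Cosmology}\label{sec:back}

We work at string tree level with critical total central charge, and in the NS-NS sector for type II. Series in $\ap$ are formal unless stated otherwise. We write $\zeta_k=\zeta(k)$ and
\begin{equation}
\eta=1\ \ \text{(bosonic)},\qquad \eta=0\ \ \text{(type II)}.
\end{equation}

\subsection{The Effective String Action}\label{sec:action}

Consider a lapse $n$, a spatial metric $g$ and an antisymmetric tensor $b$ in $d$ space dimensions, all depending only on time. With $\phi$ the dilaton, define
\begin{equation}
\Phi=2\phi-\ln\sqrt{\det g},\qquad
\cS=\begin{pmatrix} bg^{-1}& g-bg^{-1}b\\ g^{-1}&-g^{-1}b\end{pmatrix}.
\end{equation}
A dot denotes $n^{-1}\partial_t$. Local field redefinitions bring the action to the form \cite{Sen,HZ,CHM}
\begin{equation}\label{action}
I=\int \dd t\,n\,e^{-\Phi}\Big[-\dot\Phi^2+\sum_{k\ge1}\ap^{k-1}c_k\tr\dot\cS^{2k}+\text{multi-trace}\Big],\qquad c_1=-\frac18 .
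\end{equation}
A multi-trace term is a product of two or more factors $\tr\dot\cS^{2j}$. If one factor is $\tr\dot\cS^2$, a further redefinition can give the term any coefficient, changing only higher orders.

Neither the action nor the redefinitions contain $d$ explicitly. This is how the $c_k$ are defined, and it allows us to evaluate the equations for any positive integer $d$, with the central charge term always set to zero.

\subsection{The Weyl Anomaly}\label{sec:weyl}

In minimal subtraction, and without an antisymmetric tensor, the Weyl anomaly coefficient of the metric is
\begin{equation}\label{weyl}
\bar\beta_{\mu\nu}=\beta_{\mu\nu}+2\ap\nabla_\mu\nabla_\nu\phi+\nabla_{(\mu}W_{\nu)},\qquad \beta_{\mu\nu}=\ap R_{\mu\nu}+\dots
\end{equation}
Here $\beta_{\mu\nu}$ is the renormalisation group beta function. At each order $\beta_{\mu\nu}$ and $W_\mu$ are polynomials in the curvature and its derivatives, with coefficients independent of the dimension. After a covariant local redefinition, also independent of the dimension, solutions of the effective action satisfy $\bar\beta_{\mu\nu}=0$ order by order \cite{Tseytlin,Osborn}. For type II the relevant sigma model is the one with $(1,1)$ supersymmetry.

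On a maximally symmetric space of dimension $d+1$ and sectional curvature $y/\ap$ we have
\begin{equation}\label{betadef}
\beta_{\mu\nu}=\beta(y,d)\,g_{\mu\nu},\qquad \beta(y,d)=d\,\beta_1(y)+O(d^2).
\end{equation}
The coefficients of the series $\beta(y,d)$ are polynomials in $d$. They vanish at $d=0$ because a one dimensional metric is flat. The same series applies to de Sitter space, where $y=\ap H^2$, and to the sphere. The sphere is the $O(N)$ model with $N=d+2$, whose coupling runs as
\begin{equation}\label{rg}
\frac{\dd\ln(1/y)}{\dd\ln\mu}=\beta(y,d).
\end{equation}

\subsection{The Bethe Ansatz}\label{sec:bethe}

For an even kernel $K$ and a source $f$, let $\chi_f$ solve
\begin{equation}\label{inteq}
\chi_f(\theta)-\int_{-B}^{B}K(\theta-\theta')\chi_f(\theta')\,\dd\theta'=f(\theta),\qquad |\theta|\le B .
\end{equation}
Write $R(\omega)=1-\int K(\theta)e^{i\omega\theta}\dd\theta$.

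Couple the $O(N)$ model, of mass gap $m$, to a chemical potential $h$ for one rotation generator. Its charge density $\rho(h)$ is given by
\begin{equation}\label{tba}
\rho=\frac m{2\pi}\int_{-B}^B\chi_{\cosh}\,\dd\theta,\qquad h\,\chi_1(B)=m\,\chi_{\cosh}(B),
\end{equation}
with
\begin{equation}\label{kernel}
R(\omega)=\frac{1-e^{-2\pi|\omega|/d}}{1+e^{-\pi|\omega|}}
\left[\frac{1+e^{-\pi(1-2/d)|\omega|}}{1+e^{-\pi|\omega|}}\right]^{1-\eta}.
\end{equation}
The bosonic case is due to \cite{HN} and the supersymmetric case to \cite{EH}, see also \cite{MR}. Both follow from the exact S-matrices \cite{ZZ,SW}. We use this result only for integers $d\ge3$, and only in the form that the large $h$ expansion of (\ref{tba}) is the perturbative series for $\rho$.

\section{Our Approach to the Effective Action}\label{sec:main}

\subsection{Introduction}

Single trace terms are the terms of first order in $d$. When $d$ is formally small, the Hubble rate of a solution changes slowly, so the solution probes the beta function of de Sitter space. We first make this observation exact and then compute $\beta_1$. Every expansion in $d$ below is an expansion of polynomials, at a fixed order in $\ap$. Throughout,
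\begin{equation}
\vt=y\frac{\dd}{\dd y},\qquad \vt^{-1}y^j=\frac{y^j}{j}\quad(j\ge1).
\end{equation}

\subsection{Reduction to the Sphere}\label{sec:bridge}

Take $g_{ij}=e^{2\lambda}\delta_{ij}$ and $b=0$, and put $H=\dot\lambda$ and $y=\ap H^2$. Then $\tr\dot\cS^{2k}=2d(-4H^2)^k$. The bracket in (\ref{action}) becomes $-\dot\Phi^2+\cF(H)$, where
\begin{equation}
\ap\cF=d\,F(y)+O(d^2),\qquad F(y)=\sum_{k\ge1}2(-4)^kc_k\,y^k .
\end{equation}
Varying $n$, $\Phi$ and $\lambda$, and then setting $n=1$, gives
\begin{equation}\label{eom}
\dot\Phi^2=H\cF'-\cF,\qquad 2\ddot\Phi=H\cF',\qquad \dot H=\dot\Phi\,\cF'/\cF'' .
\end{equation}
Since $\cF=d(H^2+\dots)$, the series $\cF'/\cF''$ has coefficients polynomial in $d$.

By (\ref{eom}), any local expression in the derivatives of $\lambda$ and $\Phi$ reduces on solutions to $A_0+\dot\Phi A_1$, where $A_0$ and $A_1$ are series in $H$ with coefficients polynomial in $d$. Both signs of $\dot\Phi$ occur for each $H$. An expression which vanishes on all solutions, for all positive integers $d$, therefore has $A_0=A_1=0$.

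Assign degree 0 to $H$, degree 1 to $\dot\Phi$ and degree 2 to $d$. Write $O_j$ for terms of degree at least $j$. By (\ref{eom}), $\dot\Phi^2=O_2$, and a time derivative maps $O_j$ to $O_{j+1}$.

Denote the fields of the minimal subtraction scheme by tildes. The differences $\tilde n-1$ and $\tilde\Phi-\Phi$ carry no spatial indices. Each of their non-constant terms therefore contains a derivative of $\Phi$ or a trace, and a trace supplies a factor $d$. Both differences are thus $O_1$, up to an irrelevant constant in $\Phi$, while $\tilde\lambda-\lambda=O_0$. With $\tilde D=\tilde n^{-1}\partial_t$ it follows that
\begin{equation}\label{tilde}
\tilde H=\tilde D\tilde\lambda=H+O_1,\qquad \tilde D\tilde H=O_1,\qquad \tilde D^2\tilde\Phi=\ddot\Phi+O_3 .
\end{equation}

In an orthonormal frame, the time-time component of $\bar\beta_{\mu\nu}=0$ is
\begin{equation}\label{00}
\beta_{00}+\ap\big(\tilde D^2\tilde\Phi+d\,\tilde D\tilde H\big)+\tilde DW_0=0 .
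\end{equation}
At each order $\beta_{00}$ and $W_0$ are polynomials in $\tilde H$ and its derivatives, and they are divisible by $d$. Hence $\tilde DW_0$, $d\,\tilde D\tilde H$ and every term of $\beta_{00}$ containing a derivative of $\tilde H$ are $O_3$. The rest of $\beta_{00}$ is its de Sitter value,
\[
-\beta(\ap\tilde H^2,d)=-d\,\beta_1(y)+O_3 .
\]
Eq.~(\ref{00}) therefore says $\ap\ddot\Phi=d\,\beta_1(y)+O_3$. On the other hand (\ref{eom}) says $\ap\ddot\Phi=d\,\vt F+O_4$. Comparing terms of degree two gives $\vt F=\beta_1$, that is
\begin{equation}\label{bridge}
\boxed{\ \beta_1(y)=\sum_{k\ge1}2k(-4)^k\,c_k\,y^k .\ }
\end{equation}
We assumed nothing about the values of the multi-trace coefficients. The $c_k$ are therefore the same in every dimension independent scheme of the form (\ref{action}).

\subsection{The Evolution Equations}\label{sec:flow}

For a series $v=y+O(y^2)$, define $r_k=O(y^{k-1})$ for odd $k$ by
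\begin{equation}\label{rec}
r_1=1,\qquad r_{k+2}=(\vt-\vt^{-1})\big[v\,\vt(v\,r_k)\big].
\end{equation}
Let $v(y;a,s)$, with $s=(s_3,s_5,\dots)$, be the solution of
\begin{equation}\label{flow}
\frac{\partial v}{\partial s_k}=-v^2\,\vt r_k,\qquad
v\big|_{s=0}=y(1+a^2y^2)+ay^2\sqrt{1+a^2y^2}.
\end{equation}
These are the flows of the modified KdV hierarchy in hodograph variables. The Appendix constructs their common solution.

The coefficient of $y^{j+1}$ in $v^2\vt r_k$ involves only the coefficients of $v$ up to $y^{j+1-k}$. So (\ref{flow}) is a finite recursion at each order, and its solution is unique. The coefficient of $y^{j+1}$ in $v$ is a polynomial of weight $j$, if $a$ has weight 1 and $s_k$ has weight $k$. Equivalently,
\begin{equation}\label{scaling}
v(\epsilon y;a,s_k)=\epsilon\,v(y;\epsilon a,\epsilon^ks_k).
\end{equation}

The series $v$ governs the edge value $Z(B)=\chi_1(B)$ for the following class of kernels.
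\begin{itemize}
\item $K$ is real, even, continuous and integrable, and $R(\omega)=1/[G(i\omega)G(-i\omega)]>0$ for $\omega\ne0$.
\item $G(\kappa)$ is analytic and non-zero off $(-\infty,0]$, and $G\to1$ as $\kappa\to\infty$ in $|\arg\kappa|\le3\pi/4$.
\item Near $\kappa=0$, for some real $a$, some $C>0$ and a convergent series $\sum_{k\ge1}\ell_k\kappa^k$,
\begin{equation}\label{class}
G=C\,G_0\exp\Big(\sum_{k\ge1}\ell_k\kappa^k\Big),\qquad G_0(\kappa)=\frac{2\,(2\kappa)^{-1/2-a\kappa}}{\Gamma(\frac12-a\kappa)} .
\end{equation}
\end{itemize}
For such kernels we prove in the Appendix that $Z^2\sim C^2B$ as $B\to\infty$, and that to all orders
\begin{equation}\label{asym}
\frac{\dd\ln Z^2}{\dd B}\sim v\Big(\frac{C^2}{Z^2};\,a,\,s\Big),\qquad s_k=2^{1-k}\ell_k\quad(k=3,5,\dots).
\end{equation}

\subsection{Detailed Calculation}

We now relate $Z$ to the running coupling. From here on a prime denotes $\dd/\dd B$. Let $\gamma(\theta)$ solve (\ref{inteq}) with source $K(\theta-B)$. Symmetry of the integral operator gives $Z=1+\int\gamma$. Differentiating (\ref{inteq}) gives
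\begin{align}
\partial_B\chi_f&=\chi_f(B)\gamma(\theta)+\chi_f(-B)\gamma(-\theta),\\
\partial_\theta\chi_f&=\chi_{\partial_\theta f}-\chi_f(B)\gamma(\theta)+\chi_f(-B)\gamma(-\theta).\label{dtheta}
\end{align}
Put $Z_c=\chi_{\cosh}(B)$, $Z_s=\chi_{\sinh}(B)$ and $w=2\gamma(-B)$. Adding the two equations at $\theta=B$ yields relations of the kind used in \cite{BBV},
\begin{equation}\label{edge}
Z'=wZ,\qquad Z_c'=Z_s+wZ_c,\qquad Z_s'=Z_c-wZ_s .
\end{equation}
Integrating (\ref{dtheta}) with $f=\sinh$ gives $\int\chi_{\cosh}=2ZZ_s$. Thus (\ref{tba}) reads $\rho=mZZ_s/\pi$ and $h=mZ_c/Z$. By (\ref{edge}), $\rho'=Z^2h/\pi$ and $h'=\pi\rho/Z^2$. Defining $\tau=1/(2Z^2)$, we obtain
\begin{equation}\label{tau}
\frac1\tau=\frac{2\pi\rho}h\Big(\frac{\dd\ln\rho}{\dd\ln h}\Big)^{1/2},\qquad
\frac{\dd\ln h}{\dd B}=\Big(\frac{\dd\ln\rho}{\dd\ln h}\Big)^{-1/2}.
\end{equation}

In perturbation theory, with $y$ the coupling at $\mu=h$, the classical density is $h/(2\pi y)$. Each loop correction is a polynomial in $d$. It vanishes at $d=0$, where both models are free. Hence
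\[
\rho=\frac h{2\pi y}\,[1+O(d)],\qquad \frac{\dd\ln\rho}{\dd\ln h}=1+O(d),
\]
where we used (\ref{rg}), and the $O(d)$ terms are series in $y$ without constant term. Eq.~(\ref{tau}) now gives $\tau=y[1+O(d)]$ and $\dd\ln h/\dd B=1+O(d)$. Therefore
\begin{equation}\label{side1}
\frac{\dd\ln Z^2}{\dd B}=\frac{\dd\ln h}{\dd B}\,\frac{\dd\ln\tau}{\dd\ln y}\,\beta(y,d)=d\,\beta_1(\tau)+O(d^2),
\end{equation}
as a series in $\tau$ with coefficients polynomial in $d$.

We compute the same quantity from (\ref{asym}). By the reflection formula for $\Gamma$, the kernel (\ref{kernel}) factorises with
\begin{equation}
G=\sqrt{\frac d2}\;e^{\nu\kappa}\,
\frac{\Gamma(1+\frac\kappa d)\,\Gamma(\frac12+\frac\kappa2-\frac\kappa d)}{\Gamma(\frac12+\frac\kappa2)}\;G_0,
\qquad a=\frac\eta d-\frac12 .
\end{equation}
Stirling's formula fixes the real constant $\nu$ so that $G\to1$. For $d\ge3$ the function $1-R$ is continuous, piecewise smooth and exponentially decreasing, so $K$ is continuous and integrable. The conditions of section \ref{sec:flow} hold, with $C^2/Z^2=d\,\tau$.

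The Taylor series of $\ln\Gamma$ at $1$ and $\frac12$ give
\begin{equation}\label{params}
d\,a=\eta-\frac d2,\qquad
d^ks_k=\frac{2^{1-k}\zeta_k}{k}\Big\{(2^k-1)\Big[\Big(1-\frac d2\Big)^k+\Big(\frac d2\Big)^k\Big]-1\Big\}.
\end{equation}
By (\ref{asym}) and (\ref{scaling}),
\begin{equation}\label{side2}
\frac{\dd\ln Z^2}{\dd B}=d\;v(\tau;\,d\,a,\,d^ks_k).
\end{equation}
The coefficients of this series are again polynomials in $d$, by (\ref{params}). They agree with those of (\ref{side1}) for all integers $d\ge3$, and hence identically. The terms linear in $d$ give our main result:
\begin{equation}\label{main}
\boxed{\ \sum_{k\ge1}2k(-4)^kc_k\,y^k=\beta_1(y)=v(y;\eta,s^*),\qquad s_k^*=\frac2k\,(1-2^{1-k})\,\zeta_k .\ }
\end{equation}
The bosonic and type II strings have the same parameters $s^*$. They differ only in the initial condition in (\ref{flow}).

The same series arise from two simple kernels:
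\begin{equation}\label{limit}
\begin{aligned}
\eta=1:&\quad R=1-e^{-2\pi|\omega|},&G&=\frac{\Gamma(1+\kappa)}{\sqrt{2\pi\kappa}}\Big(\frac e\kappa\Big)^{\kappa},&C^2&=\tfrac14,\\
\eta=0:&\quad R=\tanh\pi|\omega|,&G&=\frac{\Gamma(1+\kappa)}{\sqrt\kappa\,\Gamma(\frac12+\kappa)},&C^2&=\tfrac12 .
\end{aligned}
\end{equation}
Each has $a=\eta$ and $s=s^*$, so $\beta_1$ is the expansion of $2Z'/Z$ in powers of $y=C^2/Z^2$. The first is the Lieb--Liniger kernel found in \cite{MP}.

\subsection{Structure of the Low Order Coefficients}

We have $s_3^*=\frac12\zeta_3$, $s_5^*=\frac38\zeta_5$ and $s_7^*=\frac9{32}\zeta_7$. At $a=1$ and $s=0$, eq.~(\ref{rec}) gives
\begin{align*}
r_3&=\tfrac12(\vt^2-1)v^2=\tfrac32y^2+8y^3+\tfrac{45}2y^4+36y^5+35y^6+18y^7+\dots,\\
r_5&=\tfrac{135}8y^4+204y^5+\tfrac{4725}4y^6+4140y^7+\dots,\\
r_7&=\tfrac{7875}{16}y^6+9666y^7+\dots
\end{align*}
The case $a=0$ follows by counting weights. It is simplest to expand $1/v$, using
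\[
\partial_{s_k}v^{-1}=\vt r_k,\qquad \partial_{s_k}\partial_{s_3}v^{-1}=-(\vt^3-\vt)(v^3\vt r_k).
\]
Writing $y/\beta_1=\sum_jJ_jy^j$, we find $J_0=1$, $J_1=-\eta$, $J_2=0$ and
\begin{equation}\label{J}
\begin{aligned}
J_3&=\tfrac32\zeta_3+\tfrac12\eta,\\
J_4&=12\,\eta\,\zeta_3,\\
J_5&=\tfrac{405}{16}\zeta_5+\eta\big(45\zeta_3-\tfrac38\big),\\
J_6&=-45\zeta_3^2+\eta\big(90\zeta_3+\tfrac{765}2\zeta_5\big),\\
J_7&=\tfrac{212625}{256}\zeta_7+\eta\big(\tfrac5{16}+105\zeta_3+\tfrac{42525}{16}\zeta_5-\tfrac{3465}4\zeta_3^2\big),\\
J_8&=-\tfrac{8505}2\zeta_3\zeta_5+\eta\big(63\zeta_3+\tfrac{21735}2\zeta_5-7560\zeta_3^2+\tfrac{304479}{16}\zeta_7\big).
\end{aligned}
\end{equation}
Inverting the series gives
\begin{align}\label{betaseries}
\beta_1={}&y+\eta y^2+\eta y^3+\tfrac12(\eta-3\zeta_3)y^4-15\eta\zeta_3y^5
-\Big[\tfrac{405}{16}\zeta_5+\eta\big(\tfrac18+\tfrac{147}2\zeta_3\big)\Big]y^6\nonumber\\
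&+\Big[\tfrac{189}4\zeta_3^2-\eta\big(\tfrac{441}2\zeta_3+\tfrac{3465}8\zeta_5\big)\Big]y^7+\dots
\end{align}
The coefficients of the action are therefore
\begin{equation}\label{cs}
\begin{gathered}
c_2=\frac\eta{2^6},\qquad c_3=-\frac\eta{3\cdot2^7},\qquad c_4=\frac{\eta-3\zeta_3}{2^{12}},\qquad c_5=\frac{3\eta\zeta_3}{2^{11}},\\
c_6=-\frac{135\zeta_5}{2^{18}}-\eta\Big(\frac1{3\cdot2^{17}}+\frac{49\zeta_3}{2^{15}}\Big),\qquad
c_7=-\frac{27\zeta_3^2}{2^{17}}+\eta\Big(\frac{63\zeta_3}{2^{16}}+\frac{495\zeta_5}{2^{18}}\Big).
\end{gathered}
\end{equation}

We compare these with three results, none of which was used in the derivation.
\begin{itemize}
\item For both strings, $c_2$, $c_3$ and $c_4$ equal the values obtained in \cite{CHM} by reducing the higher dimensional actions.

\item The five loop bosonic beta function has recently been computed from Feynman diagrams \cite{five}. In eq.~(4.1) of that paper the coupling is $y/2$. Dividing by $N-2$ and setting $N=2$ gives the first five terms of (\ref{betaseries}). At five loops the rational and $\pi^4$ terms cancel, leaving $-480\zeta_3/2^5=-15\zeta_3$.

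\item Nine terms of the Lieb--Liniger energy $e(\gamma_L)$ at weak coupling $\gamma_L$ are given in \cite{Rist}. For the first kernel in (\ref{limit}), $\gamma_L=4\pi^2/\int\chi_1$ and $Z^2$ is the Luttinger parameter. With $\sigma=\sqrt{\gamma_L}/4\pi$, the standard formula for this parameter reads
\[
y^2=\sigma^2\,\mathcal U(\sigma),\qquad \mathcal U=\gamma_L^{-1}\big(3-2\gamma_L\partial_{\gamma_L}+\tfrac12\gamma_L^2\partial_{\gamma_L}^2\big)e .
\]
Since $(\int\chi_1)'=2Z^2$, we have $y/\beta_1=\dd(\sigma^{-2})/\dd(y^{-2})$. By Lagrange inversion, $J_j$ is the coefficient of $\sigma^j$ in $\mathcal U^{1-j/2}$. The series of \cite{Rist} then reproduces every entry of (\ref{J}) at $\eta=1$.
\end{itemize}

\subsection{Structure of the High Order Coefficients}

Consider type II, for which the initial condition in (\ref{flow}) is $v=y$. In (\ref{rec}) the operator $\vt-\vt^{-1}$ acts only on powers $y^j$ with $j\ge2$, and multiplies them by $j-1/j>0$. Each coefficient of $v^2\vt r_k$ is thus a polynomial, with non-negative coefficients, in the coefficients of $v$. By Taylor's formula, each coefficient of $v(y;0,s)$ is a polynomial with non-negative coefficients in the variables $-s_k$.

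All the $k$ are odd and $s_k^*>0$, so every monomial of weight $j$ has the sign $(-1)^j$. There are no cancellations, and $c_k\le0$ for all $k$. For odd $j\ge3$, the coefficient of $y^{j+1}$ in $\beta_1$ is at least as large in modulus as its term linear in $s_j^*$.

At $v=y$, eq.~(\ref{rec}) gives $r_j=A_jy^{j-1}$ with $A_{j+2}=A_j\,j^2(j+2)/(j+1)$. By Wallis' product,
\begin{equation}
A_j=(j-1)!\prod_{i<j,\ i\text{ odd}}\frac{i(i+2)}{(i+1)^2}>\frac2\pi\,(j-1)! .
\end{equation}
The linear term has modulus $(j-1)A_js_j^*$. Since $s_j^*>3/(2j)$, we have $(j-1)s_j^*>1$. Hence for type II strings
\begin{equation}\label{growth}
\boxed{\ |c_k|>\frac{(k-2)!}{\pi\,k\,4^k}\qquad\text{for all even }k\ge4 .\ }
\end{equation}
The single trace series has zero radius of convergence, already at string tree level.

\section{Cosmology}\label{sec:cosmo}

\subsection{The Dynamics of the Universe}

Consider backgrounds with a single rate $H$ shared by $p$ directions, in the sense that
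\begin{equation}\label{onerate}
\dot\cS^3=-4H^2\dot\cS,\qquad \tr\dot\cS^2=-8pH^2 .
\end{equation}
There are two natural four dimensional examples, with all other directions static. The flat isotropic universe has $p=3$. The axion ansatz of \cite{Tanner} has $g_{11}=g_{22}$ and $b_{12}$ varying, and $g_{33}$ constant. For arbitrary functions $g_{11}(t)$ and $b_{12}(t)$ it satisfies (\ref{onerate}) with
\begin{equation}\label{hyp}
p=2,\qquad 4H^2=\frac{\dot g_{11}^2+\dot b_{12}^2}{g_{11}^2}.
\end{equation}

The multi-trace terms can be made to drop out of the equations for all such backgrounds at once. Put $t_j=\tr\dot\cS^{2j}$ and $z=-4H^2$. On (\ref{onerate}) we have $t_j=2pz^j$, and $\delta t_j=jz^{j-1}\delta t_1$ for an arbitrary variation. A product $t_{j_1}\cdots t_{j_q}$ with $\sum j_i=k$ therefore has value $(2p)^qz^k$ and variation $(2p)^{q-1}kz^{k-1}\delta t_1$. These depend only on $q$ and $k$, so
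\begin{equation}\label{diff}
t_{j_1}\cdots t_{j_q}-t_1^{\,q-1}\,t_{k-q+1}
\end{equation}
vanishes together with its first variation.

By section \ref{sec:action}, the coefficient of the second product is ours to choose. Working upwards in $\ap$, we complete every multi-trace term to the combination (\ref{diff}). This scheme is duality invariant and independent of $d$ and $p$. By section \ref{sec:bridge} it has the same $c_k$.

In this scheme only the single trace terms contribute to the equations. By (\ref{bridge}), their variation is $-(\beta_1/4y)\tr(\dot\cS\,\delta\dot\cS)$, with $y=\ap H^2$. The complete equations on (\ref{onerate}) are then
\begin{equation}\label{full}
\ap\dot\Phi^2=p\,(2-\vt^{-1})\beta_1,\qquad \ap\ddot\Phi=p\,\beta_1,\qquad
\frac{\dd}{\dd t}\Big(e^{-\Phi}\,\frac{\beta_1}y\,\cS\dot\cS\Big)=0 .
\end{equation}
Equations of this form and their reduction to quadratures go back to \cite{HZ}. With (\ref{main}) they contain no unknown coefficient.

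The last equation says that $\cS$ follows a geodesic with parameter $\lambda$, where $\dot\lambda=H$, and that $e^{-\Phi}\beta_1/\sqrt y$ is constant. On the branch $\dot\Phi<0$ the solution is
\begin{equation}\label{sol}
e^{\Phi}=e^{\Phi_0}\frac{\beta_1}{\sqrt y},\qquad
t=-\sqrt{\frac{\ap}p}\int\frac{\dd\ln(\beta_1/\sqrt y)}{\sqrt{(2-\vt^{-1})\beta_1}},\qquad
\lambda=\int\sqrt{\frac y{\ap}}\;\dd t .
\end{equation}
The second equation of (\ref{full}) follows by differentiating the first. At late times $H\simeq1/(\sqrt p\,t)$, so the expansion parameter becomes small.

For the isotropic universe the scale factor is $e^\lambda$. For the axion ansatz, (\ref{hyp}) is the hyperbolic metric, and the geodesics with non-zero flux are
\begin{equation}\label{axion}
g_{11}=g_{22}=\frac{g_0}{\cosh2\lambda},\qquad b_{12}=b_0+g_0\tanh2\lambda .
\end{equation}

The optical rotation found in \cite{Tanner} is proportional to the integrated flux $\int\dd t\,\dot b_{12}/g_{11}$, which grows without bound on the background used there. On (\ref{axion}) this integral equals $\int2\,\dd\lambda/\cosh2\lambda$, which is at most $\pi$.

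\subsection{Conformal Invariance of the Power Law Configuration}

The configuration of \cite{Tanner} has $g_{00}$, $g_{11}=g_{22}$ and $b_{12}$ proportional to $(X^0)^{-2}$, with $|b_{12}/g_{11}|=|h_0|/2$ and $\phi=\phi_0\ln X^0$. Its proper time is $t=|\kappa_0|^{1/2}\ln X^0$. By (\ref{hyp}),
\begin{equation}
y=\frac{\ap}{|\kappa_0|}\Big(1+\frac{h_0^2}4\Big),\qquad \ddot\Phi=0 .
\end{equation}
The time-time condition, whose coefficients were left unknown in \cite{Tanner}, is in our scheme $\beta_1(y)=0$.

Since $\beta_1=y+\dots$, this configuration is not a solution order by order in $\ap$. The leading term does not depend on the central charge, so the conclusion also holds in the non-critical setting of \cite{Tanner}. Nor can a perturbative field redefinition cancel that term, because it acts on the beta functions through a Jacobian $1+O(\ap)$. On this point we differ from \cite{Tanner,AMT}. At critical central charge, the solutions with the same field content are (\ref{sol}) and (\ref{axion}).

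One may still ask for a zero of a resummed $\beta_1$ at string scale curvature. The kernels (\ref{limit}) supply a natural resummation, namely $2Z'/Z=4\gamma(-B)$, and it has no zero. Indeed, in both cases $1-R$ is strictly convex and decreases to zero for $\omega>0$, so
\[
K(\theta)=-\frac1{\pi\theta^2}\int_0^\infty(1-\cos\omega\theta)\,\partial_\omega^2R\;\dd\omega>0 .
\]
Since $\int K=1$, the Neumann series for $\gamma$ converges on any finite interval, and all its terms are positive.

Thus $y=C^2/Z^2$ decreases from $C^2$ to zero as $B$ increases from zero. Its largest value is $\frac14$ for the bosonic string, as in \cite{MP}, and $\frac12$ for type II. In both cases this is the value at which $H/2\pi$ equals the Hagedorn temperature.

\section{Summary and Discussion}\label{sec:sum}

All single trace coefficients of the cosmological action (\ref{action}) are given by
\[
\sum_{k\ge1}2k(-4)^kc_k\,y^k=v(y;\eta,s^*),\qquad s_k^*=\frac2k(1-2^{1-k})\zeta_k,
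\]
where $v$ solves (\ref{rec}) and (\ref{flow}), with $\eta=1$ for the bosonic string and $\eta=0$ for type II. The type II series diverges at least factorially. The isotropic and axion cosmologies are given to all orders by (\ref{sol}) and (\ref{axion}). We close with some comments on the scope of these results.
\begin{itemize}
\item The derivation rests on the three standard results of section \ref{sec:back}. In particular, the exact S-matrices come from the bootstrap and are not theorems about the path integral. Eq.~(\ref{asym}) and the growth estimate for $v(y;0,s^*)$ are independent of these inputs.
\item The $c_k$ are invariant under dimension independent redefinitions. The form (\ref{full}) of the equations holds in the scheme we specified.
\item We have not determined the multi-trace coefficients, which matter when there are several different expansion rates. We have not treated the heterotic string.
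\item A formal series does not fix its own non-perturbative completion. The absence of zeros and the Hagedorn endpoint are properties of the resummation (\ref{limit}). We have not shown that string theory selects it.
\end{itemize}

\appendix
\section{Derivation of the Evolution Equations}

We prove (\ref{asym}). The method is the steepest descent analysis of Riemann--Hilbert problems \cite{DZ}, with a confluent hypergeometric local solution as in \cite{DIK}, followed by the dressing construction of integrable hierarchies \cite{SeW}. The $\sigma_i$ are the Pauli matrices. Since $R>0$ away from the origin, (\ref{inteq}) is uniquely solvable for every $B$.

\subsection{The Riemann--Hilbert Problem}

Let $\mu$ be the sum of a unit point mass at $B$ and the density $\gamma$ on $[-B,B]$. Its transform $P(\kappa)=\int e^{\kappa\theta}\dd\mu$ is entire, and $P(0)=Z$. By the definition of $\gamma$, we have $\mu-K*\mu=\delta_B+\varrho$, where $\varrho$ is integrable and vanishes on $[-B,B]$. For imaginary $\kappa$ this gives
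\begin{equation}\label{WH}
\frac{P(\kappa)}{G(\kappa)G(-\kappa)}=e^{\kappa B}V_+(-\kappa)+e^{-\kappa B}V_-(\kappa),
\end{equation}
where
\[
V_+=1+\int_0^\infty\varrho(B+z)e^{-\kappa z}\dd z,\qquad V_-=\int_0^\infty\varrho(-B-z)e^{-\kappa z}\dd z
\]
are bounded and analytic for $\mathrm{Re}\,\kappa>0$. In that half plane define
\[
\mathbf u=\frac{e^{-\kappa B}}{G(\kappa)}\begin{pmatrix}P(\kappa)\\P(-\kappa)\end{pmatrix},\qquad
\mathbf f=G(\kappa)\begin{pmatrix}V_-(\kappa)\\V_+(\kappa)\end{pmatrix}.
\]
Put $T=G(-\kappa)/G(\kappa)$, which is analytic off the real axis. Eq.~(\ref{WH}) at $\pm\kappa$ becomes
\begin{equation}\label{scat}
\mathbf u(\kappa)=\sigma_1\mathbf f(-\kappa)+Te^{-2\kappa B}\,\mathbf f(\kappa),\qquad\kappa\in i\mathbb R\setminus\{0\}.
\end{equation}

Define a matrix by its columns,
\begin{equation}\label{Y}
Y=\begin{cases}[\mathbf u,\ \mathbf f],&|\arg\kappa|<\pi/4,\\
[\mathbf u-Te^{-2\kappa B}\mathbf f,\ \mathbf f],&\pi/4<|\arg\kappa|<\pi/2,\end{cases}
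\end{equation}
and extend it to the left half plane by $Y(\kappa)=\sigma_1Y(-\kappa)\sigma_1$. By (\ref{scat}), $Y$ has no jump on the imaginary axis. On the four diagonal rays its jumps are triangular, with unit diagonal and with off-diagonal entry of modulus $O(e^{-\sqrt2B|\kappa|})$. By the Riemann--Lebesgue lemma and $G\to1$, we have $Y\to1$ at infinity. At the origin $\mathbf u=O(\kappa^{1/2})$ and $\mathbf f=O(\kappa^{-1/2})$.

\subsection{The Local Solution}

For large $B$, define $x$ and $Z_0$ by
\begin{equation}\label{seed}
Z_0^4=x^2-2ax,\qquad \frac{\dd B}{\dd x}=\frac{Z_0^2}x,\qquad B=x-a\ln x+O(1/x).
\end{equation}
Suppose that $(x\partial_x)^2\varphi=\kappa^2Z_0^4\varphi$. Direct differentiation shows that
\begin{equation}\label{dirac}
\psi[\varphi]=Z_0\begin{pmatrix}\varphi+\varphi'/\kappa\\ \varphi-\varphi'/\kappa\end{pmatrix}
\quad\text{satisfies}\quad \psi'=\Big(\kappa\sigma_3+\frac{Z_0'}{Z_0}\sigma_1\Big)\psi .
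\end{equation}
Two solutions are given by Kummer's functions,
\begin{align*}
\varphi_M&=e^{-\kappa x}M(\tfrac12-a\kappa,1,2\kappa x),\\
\varphi_U&=\tfrac12(2\kappa)^{1/2-a\kappa}e^{-\kappa x}U(\tfrac12-a\kappa,1,2\kappa x).
\end{align*}
For imaginary $\kappa$ their connection formula \cite[13.2.41]{DLMF} is
\[
\varphi_M(\kappa)=G_0(\kappa)\varphi_U(-\kappa)+G_0(-\kappa)\varphi_U(\kappa).
\]
Hence $\mathbf u_0=e^{-\kappa B}\psi[\varphi_M]/G_0$ and $\mathbf f_0=e^{\kappa B}\psi[\varphi_U]$ satisfy (\ref{scat}) with $T_0=G_0(-\kappa)/G_0(\kappa)$. In a small fixed disc about the origin, build $Y_0$ from them as in (\ref{Y}).

As $\kappa\to0$ we have $\varphi_M=1+O(\kappa^2)$, so $G_0\mathbf u_0\to Z_0(1,1)^{\mathsf T}$. Also $\mathbf f_0=O(\kappa^{-1/2})$.

On the boundary circle, $M$ is needed only for arguments of phase at most $\pi/4$ in modulus, and $U$ only for phases at most $3\pi/4$. Their standard expansions \cite[\S13.7]{DLMF} give one series, valid uniformly on the circle,
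\begin{equation}
Y_0\sim\hat Y_0=1+\sum_{j\ge1}Y_{0,j}\,x^{-j}.
\end{equation}
Each $Y_{0,j}$ is polynomial in $a$, $\kappa$ and $1/\kappa$. The system (\ref{dirac}) is traceless, so $\det Y_0$ is independent of $x$ and equals 1.

\subsection{The Expansion}

Let $\xi=\sum_{k\text{ odd}}\ell_k\kappa^k$, so that $T=T_0e^{-2\xi}$ by (\ref{class}). The matrix $\Pi=e^{\xi\sigma_3}Y_0e^{-\xi\sigma_3}$ then has exactly the jumps of $Y$ in the disc. Put $E=Y\Pi^{-1}$ inside the disc and $E=Y$ outside.

Inside, the triangular factors in (\ref{Y}) cancel. Each entry of $E$ is a sum of products pairing $\mathbf u$ with $\mathbf f_0$, or $\mathbf f$ with $\mathbf u_0$, so it is bounded at the origin. Thus $E$ is analytic in the disc. Letting $\kappa\to0^+$ in the first column of $Y=E\Pi$ gives
\begin{equation}\label{Zformula}
\frac ZC\begin{pmatrix}1\\1\end{pmatrix}=Z_0\,E(0)\begin{pmatrix}1\\1\end{pmatrix}.
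\end{equation}

The jump of $E$ is $\Pi=1+O(1/x)$ on the circle. It is exponentially close to 1 on the rays outside, and $E\to1$ at infinity. For large $x$ this problem has a unique solution, given by a convergent Neumann series \cite{DZ}. So $E$ has asymptotic expansions in $1/x$, which we call $E_+$ inside the disc and $E_-$ outside. They start with 1 and satisfy
\begin{equation}\label{birk}
E_-=E_+\,e^{\xi\sigma_3}\hat Y_0\,e^{-\xi\sigma_3}.
\end{equation}
The same estimates hold for complex $x$ in a narrow sector, so the expansions may be differentiated.

At each order in $1/x$, $E_+$ is regular at $\kappa=0$ and $E_--1$ contains only negative powers of $\kappa$. Separating powers in (\ref{birk}) determines both uniquely, for any formal odd series $\xi$. By (\ref{Zformula}), $Z^2/C^2$ is $x$ times a series $1+O(1/x)$, whose coefficients are polynomial in $a$ and the odd $\ell_k$.

We may therefore expand $(\ln Z^2)'$ as a series $v=y+O(y^2)$ in $y=C^2/Z^2$. It remains to show that this series satisfies (\ref{flow}).

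When $\xi=0$ we have $E_+=1$ and $y=Z_0^{-2}$. From (\ref{seed}), $v=x(x-a)y^3$ and $x-a=y^{-1}\sqrt{1+a^2y^2}$. This is the initial condition in (\ref{flow}).

\subsection{Dependence on the Parameters}

Put $Q=E_+e^{\xi\sigma_3}$. By (\ref{birk}) we may define
\begin{equation}\label{Psi}
\Psi=Q\,\hat Y_0\,e^{\kappa B\sigma_3}=E_-\,e^{(\kappa B+\xi)\sigma_3},\qquad
\cM=\Psi\sigma_3\Psi^{-1}=\sigma_3+\sum_{j\ge1}\cM_j\kappa^{-j}.
\end{equation}
Uniqueness in (\ref{birk}) gives $E_\pm(\kappa)=\sigma_1E_\pm(-\kappa)\sigma_1$. For odd $k$ the traceless matrix $\cM_k$ therefore commutes with $\sigma_1$, so $\cM_k=m_k\sigma_1$. For even $j$, $\cM_j$ has no $\sigma_1$ component.

The first expression for $\Psi$, together with (\ref{dirac}), shows that $\Psi'\Psi^{-1}$ and $(\partial_{\ell_k}\Psi)\Psi^{-1}$ have no negative powers of $\kappa$. The second expression then identifies them with the polynomial parts of $\kappa\cM$ and $\kappa^k\cM$:
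\begin{equation}
\Psi'\Psi^{-1}=\kappa\sigma_3+m_1\sigma_1,\qquad (\partial_{\ell_k}Q)\,Q^{-1}=(\kappa^k\cM)_{\ge0}.
\end{equation}
Setting $\kappa=0$ and using (\ref{Zformula}) gives
\begin{equation}\label{mk}
(\ln Z)'=m_1,\qquad \partial_{\ell_k}\ln Z=m_k .
\end{equation}

Write $\cM=\mathsf m\,\sigma_1+\mathsf n\,i\sigma_2+\mathsf l\,\sigma_3$. The equation $\cM'=[\kappa\sigma_3+m_1\sigma_1,\cM]$ reads
\[
\mathsf m'=2\kappa\mathsf n,\qquad \mathsf n'=2\kappa\mathsf m-2m_1\mathsf l,\qquad \mathsf l'=-2m_1\mathsf n .
\]
Eliminating $\mathsf n$ and $\mathsf l$, with $\cM\to\sigma_3$ as $B\to\infty$, we find
\begin{equation}\label{lenard}
m_{k+2}=\tfrac14m_k''-m_1\int_\infty^Bm_1m_k'\,\dd B .
\end{equation}
Now $m_1=v/2$ and $\dd/\dd B=-v\,\vt$. If we write $2^km_k=v\,r_k$, then $r_1=1$ and (\ref{lenard}) becomes (\ref{rec}).

With $s_k=2^{1-k}\ell_k$, eq.~(\ref{mk}) says that $\partial_{s_k}\ln Z^2=v\,r_k$ at fixed $B$. At fixed $y$ this is $\partial_{s_k}B=-r_k$. Since $1/v=-\vt B$, we obtain
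\begin{equation}
\partial_{s_k}v^{-1}=\vt r_k .
\end{equation}
For $k=1$ the right-hand side vanishes, so $v$ does not depend on $\ell_1$. For $k\ge3$ this is (\ref{flow}), which completes the proof of (\ref{asym}).

\end{document}
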